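\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{remark}{\begin{rem}}{\hspace*{\fill}$\diamondsuit$\end{rem}}
\newtheorem{ex}[lemma]{Example}
\newenvironment{example}{\begin{ex}}{\hspace*{\fill}$\diamondsuit$\end{ex}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof for the Similarity Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized information distance of Li, Chen, Li, Ma, and Vit\'anyi is a
metric and minorizes every upper semi-computable normalized distance, up to
errors inversely proportional to the complexity of the objects. We give short
proofs of both facts. The triangle inequality comes from adding two
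inequalities, without case distinctions. Universality comes from Berry's
paradox, without symmetry of information, and with the larger of the two
complexities in the error term instead of the smaller. The original density
condition turns out to exclude the normalized information distance itself. We
show that the same argument works under a weaker condition, which this distance
does satisfy and which is also necessary for the conclusion.
\end{abstract}

\section{Introduction}

Why does information distance remain a metric when we divide it by a quantity
that changes from pair to pair? And why should the quotient lie below every
effective normalized distance? These two properties of the ``normalized
information distance'' $d$ are the main result of Li, Chen, Li, Ma, and
Vit\'anyi \cite[Theorems V.7 and VI.2]{LCLMV04}, and they are the theoretical
motivation for comparing genomes and texts by compression. Our aim is to prove
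each of them in a few lines, with no loss of precision.

{\bf Previous Work:}
Unnormalized information distance is treated in \cite{BGLVZ98}. For $d$, the
proof of the triangle inequality in \cite{LCLMV04} uses symmetry of information
\cite{Ga74} and the directed triangle inequality of \cite{GTV01}. It splits
according to which object is most complex, and again according to whether a
certain ratio exceeds one. The version for Shannon entropy in \cite{KSAG03}
follows the same plan. General normalization theorems are given in
\cite{CMZ09}. For the analogue of $d$ on finite sets, \cite[Lemma 5]{KH21}
gives a route without these cases: one verifies that the numerator is a metric
and that the overlap satisfies a Lipschitz condition, and then proves two
inequalities between fractions. For normalized edit distance,
\cite[Proposition 11.1]{fbar26} pads three words to a common length. In these
two settings the inequalities are exact and there is no error term to control.

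Universality is argued in \cite{LCLMV04} by describing one object by its index
in a ball around the other, and then applying symmetry of information in two
cases. The cost of telling the decoder the radius of the ball and the length of
the index is not counted there. Paying it in the usual way puts a logarithmic
factor in the error term.

{\bf This Work:}
We prove that $d$ satisfies the metric (in)equalities up to $O(1/K)$, and that
$d\leq f+O(1/K)$ for every upper semi-computable normalized distance $f$. In
both statements $K$ is the largest of the complexities involved; the second is
stated in \cite{LCLMV04} with the smallest. The only nonelementary fact we use
is symmetry of information, and only for the triangle inequality.

For the triangle inequality we clear denominators at the start. The step of
enlarging numerator and denominator by the same amount is taken from Case 2.1
of the proof in \cite{LCLMV04}, and is akin to the padding in \cite{fbar26}. We
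apply it to $d(x,y)$ itself rather than to an upper bound on it, and the cases
disappear.

For universality we observe that an enumerable ball with many elements would
certify that its center has high complexity. This is impossible, so the balls
have bounded size and no radius needs to be encoded. The impossibility is the
classical Berry paradox argument, that complexity has no unbounded effective
lower bound \cite{ZL70,LV08}. That fact underlies the proofs that $d$ is not
upper semi-computable \cite{TTV11,AMT17,BB20}, and a related boundedness result
for statistical tests is in \cite{BT11}. We know of no earlier use of it to
prove universality.

Two details of the original statement need attention. First, the claim that $d$
satisfies the density condition of \cite{LCLMV04} is false
(Appendix~\ref{app.density}). We prove universality under that condition, and
then under a weaker one that $d$ does satisfy. Second, like \cite{LCLMV04}, we
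use the bound $d\leq 1$, which depends on a convention about the reference
machine. Appendix~\ref{app.machine} extends the results to every reference
machine for which they are true.

\section{Preliminaries}

{\bf Kolmogorov Complexity:}
See \cite{LV08} for background. Let $\Omega=\{0,1\}^*$, let $\epsilon$ be the
empty string, and take logarithms to base 2. Fix an optimal prefix machine $U$.
Then $K(x\mid w)$ is the least length of a program on which $U$, with auxiliary
input $w$, outputs $x$. We write $K(x)=K(x\mid\epsilon)$, $K(x,y)$ for the
complexity of the pair, and $x^*$ for the first shortest program for $x$ in the
standard enumeration. All these complexities are positive. We adopt the
convention that auxiliary input can be ignored for free:
\begin{equation}\label{eq.conv}
K(x\mid w)\leq K(x).
\end{equation}
To obtain such a machine from any optimal $V$, put $U(0p,w)=V(p,\epsilon)$ and
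$U(1p,w)=V(p,w)$.

There are fewer than $2^{t+1}$ programs of length at most $t$, and an integer
$r\geq1$ has a self-delimiting code of $2\log r+O(1)$ bits. The {\em mutual
information} is $I(x:y)=K(x)+K(y)-K(x,y)$. {\em Symmetry of information}, due
to Levin, G\'acs, and Chaitin (see \cite{Ga74,LV08}), states that
\begin{equation}\label{eq.soi}
\begin{aligned}
K(x\mid y^*)&=K(x)-I(x:y)+O(1),\\
K(y\mid x^*)&=K(y)-I(x:y)+O(1).
\end{aligned}
\end{equation}

\begin{definition}
A real function $f(x,y)$ is {\em upper semi-computable} if it is the limit of a
nonincreasing sequence of rationals that can be computed from $x$ and $y$.
\end{definition}

For such an $f$, given $x$ and a rational $q$, we can enumerate the set
$\{y:f(x,y)<q\}$.

{\bf Precision:}
The constants in $O(\cdot)$ may depend on the reference machine, and in
Section~\ref{sect.univ} on the distance $f$. They never depend on the strings.

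\section{Information Distance}

We use the following form $E$ of information distance, together with the scale
$M$ by which it will be divided:
\begin{align*}
E(x,y)&=\max\{K(x\mid y^*),K(y\mid x^*)\},\\
M(x,y)&=\max\{K(x),K(y)\}.
\end{align*}
Taking the maximum of the two lines of \eqref{eq.soi} gives
\begin{equation}\label{eq.emi}
E(x,y)=M(x,y)-I(x:y)+O(1).
\end{equation}
A detour through a more complex object costs at least the excess complexity:

\begin{lemma}\label{lem.detour}
With $N=\max\{K(x),K(y),K(z)\}$,
\[
E(x,y)+N-M(x,y)\leq E(x,z)+E(z,y)+O(1).
\]
\end{lemma}

\begin{proof}
Concatenating $z^*$ with shortest programs for $x$ and for $y$ given $z^*$
shows that
\[
K(x,y)\leq K(z)+K(x\mid z^*)+K(y\mid z^*)+O(1).
\]
By \eqref{eq.soi} this reads
\begin{equation}\label{eq.one}
I(x:z)+I(z:y)\leq K(z)+I(x:y)+O(1).
\end{equation}
One of $M(x,z)$, $M(z,y)$ equals $N$ and the other is at least $K(z)$, so
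\begin{equation}\label{eq.two}
N+K(z)\leq M(x,z)+M(z,y).
\end{equation}
Add \eqref{eq.one} and \eqref{eq.two}, and replace each $I$ by $M-E$ according
to \eqref{eq.emi}.
\end{proof}

\begin{remark}
Inequality \eqref{eq.one} is a rewriting of the directed triangle inequality of
\cite{GTV01}. An inequality of this shape serves as an axiom for similarity in
\cite{CMZ09}.
\end{remark}

\section{Normalized Distance}

A normalized distance should not place too many objects near a given one. The
requirement of \cite[Definition IV.1]{LCLMV04} on a symmetric function
$f:\Omega\times\Omega\rightarrow[0,1]$ is
\begin{equation}\label{eq.old}
|\{y:f(x,y)\leq e\}|<2^{eK(x)+1}
\end{equation}
for all $x$ and all $e\in[0,1]$. At $e=1$ the left-hand side is infinite, so we
read it as a requirement for $0\leq e<1$ only. To admit the normalized
information distance we have to widen the class further.

\begin{definition}\label{def.nd}
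A symmetric function $f:\Omega\times\Omega\rightarrow[0,1]$ is a {\em
normalized distance} if there is a constant $a$ such that
\begin{equation}\label{eq.new}
|\{y:K(y)\leq k,\ f(x,y)\leq e\}|<2^{ek+a}
\end{equation}
for all $x$, all integers $k\geq K(x)$, and all $e\in[0,1]$.
\end{definition}

\begin{remark}
For $e<1$, \eqref{eq.old} implies \eqref{eq.new} with $a=1$. For $e=1$ and
$a\geq1$, \eqref{eq.new} holds automatically. Hence no distance is lost. The
idea of a complexity cutoff $k$ is not ours: as we recall it, the conference
version \cite{LCLMV03} uses one, with error $O((\log k)/k)$ in the universality
theorem.
\end{remark}

\begin{example}
If $x$ and $y$ have equal length, and $\ell$ bits of each remain after their
longest common prefix, put $f(x,y)=\ell/(\ell+1)$. Otherwise put $f(x,y)=1$.
For $e<1$ and $L=e/(1-e)$, the set in \eqref{eq.new} has size at most
\[
\min\{2^L,2^{k+1}\}\leq2^{(1-e)L+e(k+1)}<2^{ek+2}.
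\]
So $f$ is a computable normalized distance.
\end{example}

\section{Normalized Information Distance}

\begin{definition}
The {\em normalized information distance} \cite{LCLMV04} is
\[
d(x,y)=\frac{E(x,y)}{M(x,y)}
=\frac{\max\{K(x\mid y^*),K(y\mid x^*)\}}{\max\{K(x),K(y)\}}.
\]
\end{definition}

It is symmetric, and $0<d(x,y)\leq1$ by \eqref{eq.conv}.

\begin{lemma}\label{lem.metric}
We have $d(x,x)=O(1/K(x))$ and, with $N=\max\{K(x),K(y),K(z)\}$,
\[
d(x,y)\leq d(x,z)+d(z,y)+O(1/N).
\]
\end{lemma}

\begin{proof}
The first claim holds since $K(x\mid x^*)=O(1)$. For the second, use in turn
$d\leq1$, Lemma~\ref{lem.detour}, and $M\leq N$:
\begin{align*}
N d(x,y)&=E(x,y)+(N-M(x,y))\,d(x,y)\\
&\leq E(x,y)+N-M(x,y)\\
&\leq E(x,z)+E(z,y)+O(1)\\
&\leq N d(x,z)+N d(z,y)+O(1).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem.density}
Condition \eqref{eq.new} holds for $d$, with $a=1$.
\end{lemma}

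\begin{proof}
Every $y$ that is counted has $K(y\mid x^*)\leq d(x,y)M(x,y)\leq ek$, and there
are fewer than $2^{ek+1}$ programs that short.
\end{proof}

Together the two lemmas give:

\begin{theorem}\label{th.metric}
The distance $d$ is normalized in the sense of Definition~\ref{def.nd}. It is a
metric up to additive terms $O(1/K)$, with $K$ the largest complexity of a
string occurring in the (in)equality at hand.
\end{theorem}

\section{Universality}\label{sect.univ}

We first prove \cite[Theorem VI.2]{LCLMV04} under its own density condition,
with $\max\{K(x),K(y)\}$ in place of $\min\{K(x),K(y)\}$.

\begin{theorem}\label{th.old}
Let $f:\Omega\times\Omega\rightarrow[0,1]$ be symmetric and upper
semi-computable, and let \eqref{eq.old} hold for all $x$ and $0\leq e<1$. Then
\begin{equation}\label{eq.univ}
d(x,y)\leq f(x,y)+O(1/M(x,y)).
\end{equation}
\end{theorem}

\begin{proof}
The set $B(x)=\{y:f(x,y)<1\}$ can be enumerated given $x$. Each of its finite
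subsets lies in a ball of radius $e<1$, so $|B(x)|<2^{K(x)+1}$. Given $r$,
search by dovetailing for an $x$ with $|B(x)|\geq2^{r+1}$. If there is one, the
first one found satisfies
\[
r<K(x)\leq2\log r+O(1),
\]
which is impossible for large $r$. Hence $|B(x)|=O(1)$.

If $f(x,y)<1$, then $y\in B(x)$ and $x\in B(y)$ are specified by indexes of
constant length, so $E(x,y)=O(1)$ and $d(x,y)=O(1/M(x,y))$. Otherwise
$d(x,y)\leq1=f(x,y)$.
\end{proof}

The same search, with the radius as a parameter, handles the wider class that
contains $d$.

\begin{lemma}\label{lem.balls}
Let $f$ be an upper semi-computable normalized distance, and for integers
$j\geq1$ put
\[
B_j(x)=\{y:f(x,y)<1-1/j\}.
\]
There is an integer $r$ such that $|B_j(x)|<2^{rj}$ for all $x$ and $j$.
\end{lemma}

\begin{proof}
Given $r\geq1$, enumerate all the sets $B_j(x)$ in parallel, and stop as soon
as one of them has shown $2^{rj}$ elements. Suppose this happens. From $r$ we
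can compute $x$, $j$, and the list of these elements, and $rj$ further bits
select any one of them. So $x$ and all listed elements have complexity at most
\[
k=rj+2\lceil\log r\rceil+c,
\]
where the integer $c\geq0$ does not depend on $r$. By \eqref{eq.new} with
$e=1-1/j$, and since $k/j\geq r$,
\[
rj<k-k/j+a\leq k-r+a.
\]
That is, $r<2\lceil\log r\rceil+c+a$. For large $r$ the search therefore never
stops.
\end{proof}

\begin{theorem}\label{th.new}
Inequality \eqref{eq.univ} holds for every upper semi-computable normalized
distance $f$.
\end{theorem}

\begin{proof}
Put $\delta=1-f(x,y)$. We claim that $\delta E(x,y)=O(1)$. We may assume
$\delta>0$. With $j=\lfloor1/\delta\rfloor+1\leq2/\delta$ we have $y\in B_j(x)$
and $x\in B_j(y)$. By Lemma~\ref{lem.balls}, each string is described from the
other by $1^j0$ followed by an index of $rj$ bits. Thus
$E(x,y)\leq(r+1)j+O(1)$, which proves the claim. Since $d\leq1$,
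\begin{align*}
d(x,y)&=f(x,y)\,d(x,y)+\delta E(x,y)/M(x,y)\\
&\leq f(x,y)+O(1/M(x,y)).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem.converse}
The density condition cannot be weakened any further. If $d\leq f+c/M$ with
$c\geq0$, then every $y$ counted in \eqref{eq.new} has $K(y\mid x^*)\leq ek+c$,
so \eqref{eq.new} holds with $a=c+1$. A symmetric upper semi-computable
$f:\Omega\times\Omega\rightarrow[0,1]$ therefore satisfies \eqref{eq.univ} {\em
if and only if} it is a normalized distance.
\end{remark}

\begin{remark}
The proofs also show how far the theorem reaches. Under either density
condition, the balls of a fixed radius $e<1$ of an upper semi-computable
distance have bounded size. This excludes, for instance, Hamming distance
divided by length. By Remark~\ref{rem.converse} the restriction is inherent in
\eqref{eq.univ}. For the admissible distances $D$ of \cite{BGLVZ98} one still
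has $E\leq D+O(1)$, and hence $d\leq D/M+O(1/M)$, but $D/M$ need not be upper
semi-computable.
\end{remark}

\section{Conclusion}

Normalization preserves the triangle inequality because a detour through a more
complex object is longer by at least the amount by which the denominator grows.
Universality holds because an effective distance cannot exhibit many close
neighbors of an object without making that object and its neighbors too easy to
describe. Neither argument incurs a logarithmic term.

\appendices

\section{The Original Density Condition}\label{app.density}

We show that $d$ violates \eqref{eq.old} at $e=2/3$, contrary to
\cite[Lemma V.6]{LCLMV04}. At least half of the strings of length $2n$ have
complexity at least $2n-1$. So some $x$ of length $n$ has at least $2^{n-1}$
extensions $y$ of length $2n$ with $K(y)\geq2n-1$. For each of them
$K(y\mid x^*)\leq n+O(1)$ and $K(x\mid y^*)=O(1)$, whence $d(x,y)\leq2/3$ when
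$n$ is large. But \eqref{eq.old} allows only $2^{2n/3+O(\log n)}$ such strings.

\section{Arbitrary Reference Machines}\label{app.machine}

Without \eqref{eq.conv} we have $E\leq M+c$ for a constant $c\geq0$. Then $d$
takes values in $[0,1+c/M]$, as noted in \cite{LCLMV04}.
Lemmas~\ref{lem.detour}, \ref{lem.density}, and \ref{lem.balls} do not use
\eqref{eq.conv}, and in Theorems~\ref{th.old} and \ref{th.new} the excess $c/M$
is absorbed by the error term.

For the triangle inequality write $t=d(x,y)$, $E=E(x,y)$, $M=M(x,y)$,
$\Delta=N-M$, and $S=E(x,z)+E(z,y)$. We need $Nt\leq S+O(1)$, and the proof of
Lemma~\ref{lem.metric} gives this for $t\leq1$. Let $1<t\leq2$.
Lemma~\ref{lem.detour} says that $E+\Delta\leq S+O(1)$. Also
$2\Delta\leq S+O(1)$: if $\Delta>0$, then
$\Delta\leq K(z)-K(x)\leq K(z\mid x^*)+O(1)$, and likewise for $y$. Now
\[
Nt=(2-t)(E+\Delta)+(t-1)\,2\Delta+t(E-M).
\]
The first two terms form a convex combination of $E+\Delta$ and $2\Delta$, and
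the last is at most $2c$. Hence $Nt\leq S+O(1)$.

This leaves the pairs with $t>2$. There are finitely many, since they have
$M<c$. For such a pair the inequality is false, because
$d(x,z)+d(z,y)\leq2+2c/K(z)$ and $K(z)$ can be arbitrarily large. So
Lemma~\ref{lem.metric} holds for precisely those machines that have $d\leq2$
everywhere. Not every optimal machine does. If the program $0$ outputs
$\epsilon$ on empty auxiliary input, and every other halting computation has a
program beginning with $111$, then $d(\epsilon,\epsilon)\geq3$.

\begin{thebibliography}{99}

\bibitem{AMT17}
K. Ambos-Spies, W. Merkle, and S.A. Terwijn, Normalized information distance
and the oscillation hierarchy, arXiv:1708.03583.

\bibitem{BB20}
B. Bauwens and I. Blinnikov, The normalized algorithmic information distance
can not be approximated, arXiv:2002.06683.

\bibitem{BT11}
B. Bauwens and S.A. Terwijn, Notes on sum-tests and independence tests,
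{\em Theory Comput. Syst.}, 48(2011), 247--268.

\bibitem{BGLVZ98}
C.H. Bennett, P. G\'acs, M. Li, P.M.B. Vit\'anyi, and W.H. Zurek, Information
distance, {\em IEEE Trans. Inform. Theory}, 44:4(1998), 1407--1423.

\bibitem{CMZ09}
S. Chen, B. Ma, and K. Zhang, On the similarity metric and the distance metric,
{\em Theoret. Comput. Sci.}, 410:24--25(2009), 2365--2376.

\bibitem{Ga74}
P. G\'acs, On the symmetry of algorithmic information, {\em Soviet Math.
Dokl.}, 15(1974), 1477--1480.

\bibitem{GTV01}
P. G\'acs, J. Tromp, and P.M.B. Vit\'anyi, Algorithmic statistics, {\em IEEE
Trans. Inform. Theory}, 47:6(2001), 2443--2463.

\bibitem{KH21}
B. Kjos-Hanssen, Interpolating between the Jaccard distance and an analogue of
the normalized information distance, arXiv:2111.02498.

\bibitem{KSAG03}
A. Kraskov, H. St\"ogbauer, R.G. Andrzejak, and P. Grassberger, Hierarchical
clustering based on mutual information, arXiv:q-bio/0311039.

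\bibitem{LCLMV03}
M. Li, X. Chen, X. Li, B. Ma, and P.M.B. Vit\'anyi, The similarity metric,
{\em Proc. 14th ACM-SIAM Symp. Discrete Algorithms}, 2003, 863--872.

\bibitem{LCLMV04}
M. Li, X. Chen, X. Li, B. Ma, and P.M.B. Vit\'anyi, The similarity metric,
{\em IEEE Trans. Inform. Theory}, 50:12(2004), 3250--3264. Statements are cited
from arXiv:cs/0111054.

\bibitem{LV08}
M. Li and P.M.B. Vit\'anyi, {\em An Introduction to Kolmogorov Complexity and
Its Applications}, 3rd ed., Springer, New York, 2008.

\bibitem{TTV11}
S.A. Terwijn, L. Torenvliet, and P.M.B. Vit\'anyi, Nonapproximability of the
normalized information distance, {\em J. Comput. System Sci.}, 77:4(2011),
738--742.

\bibitem{ZL70}
A.K. Zvonkin and L.A. Levin, The complexity of finite objects and the
development of the concepts of information and randomness by means of the
theory of algorithms, {\em Russian Math. Surveys}, 25:6(1970), 83--124.

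\bibitem{fbar26}
On (non-) equivalence of variants of $\bar f$-distance for invariant measures,
preprint, arXiv:2612.15238, 2026.

\end{thebibliography}

\end{document}
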